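\documentclass[twoside,leqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\medskip\noindent{\bf Proof.}\;}{\null\hfill $\Box$\par\medskip}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\DeclareMathOperator{\osc}{osc}

\title{The Sifting Process of the Empirical Mode Decomposition:\\ An energy law and a convergence theorem for signals and images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Empirical Mode Decomposition extracts a mode from a signal by ``sifting'': the mean of two spline envelopes, drawn through the local maxima and the local minima, is subtracted repeatedly. The convergence of this iteration has been an open problem since the method was introduced in 1998.

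We prove that sifting converges for every sampled signal, with cubic spline envelopes and periodic or mirror boundary conditions, and for every sampled image, with the corresponding thin--plate envelopes. The extrema may move, appear and disappear freely. The limit is an Intrinsic Mode Function of constant amplitude. In one dimension the convergence is geometric whenever the limit is nonzero. The proof rests on an exact dissipation law for the bending energy. In continuous time we identify all cluster points, and prove geometric convergence if one of them has no flat extremum. For a generic $\mathcal{C}^2$ signal, geometric convergence holds unless the amplitude collapses along a subsequence. Boundary conditions matter: with free ends, sifting cycles forever on an open set of signals.
\end{abstract}

\section{Introduction}\label{s:intro}

Many signals and textures are well described by a sum of a few amplitude-- and frequency--modulated (AM--FM) oscillations,
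\[
f=\sum_{\ell} A_\ell\cos\varphi_\ell\;.
\]
Recovering the terms from their sum is the {\it decomposition problem}. A very widely used method for it is the Empirical Mode Decomposition (EMD) of Huang et al.~\cite{huang98}. Given a signal $h$, let $U$ be the cubic spline through its local maxima and $L$ the cubic spline through its local minima. The {\it sifting operator} is
\begin{equation}\label{e:sift}
Sh=h-\frac{U+L}{2}\;.
\end{equation}
The first mode of $h$ is the limit of $S^nh$. It is subtracted from $h$, and the procedure starts again on the remainder. The same definition is used for images, with bidimensional splines~\cite{nunes}.

This definition presupposes that $S^nh$ converges. The question appears in Huang's list of mathematical problems~\cite{huang05}, and to our knowledge it has not been answered for the original algorithm. The operator $S$ is nonlinear and discontinuous, since each step can move, create and destroy extrema. Cubic splines overshoot, so no maximum principle is available. In practice the iteration is cut off by a stopping rule~\cite{huang98,rfg}.

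The theory has therefore turned to substitutes for~(\ref{e:sift}). Iterative filtering replaces the envelopes by a convolution, for which convergence can be proved by Fourier analysis~\cite{lwz,clz}. Another approach replaces sifting by a constrained optimization problem~\cite{mp}. Synchrosqueezing was proposed by Daubechies, Lu and Wu~\cite{dlw} as an EMD--like tool with guarantees. Clausel, Oberlin and Perrier~\cite{cop} extended it to images, again motivated by the difficulty of analyzing EMD.

Less is known about $S$ itself. Huang et al.~\cite{huang98} warned that excessive sifting removes amplitude modulation. Wang, Chen, Qiao, Wu and Huang~\cite{wang} showed that a mode whose spline envelopes are exactly symmetric has degenerate envelopes, which are straight lines for natural splines. This describes what a limit could be, but does not show that one exists. Rilling and Flandrin~\cite{rf} analyzed the sum of two tones in a model where the extrema are equally spaced.

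In this paper we analyze~(\ref{e:sift}) as it stands. The starting point is the classical fact that cubic spline interpolation is an orthogonal projection for the bending energy $\int|h''|^2$ \cite{holladay,dbl}, and likewise for thin--plate splines~\cite{duchon}. A sifting step thus subtracts the average of two orthogonal projections. The projections change from one step to the next, but {\it the energy for which they are orthogonal does not}. This gives the identity
\[
\int|(Sh)''|^2=\int|h''|^2-\frac14\int|U''+L''|^2-\frac12\int|U''-L''|^2\;,
\]
whatever the extrema do. We have not found this observation in the literature on EMD.

It turns sifting into a product of averaged projections taken in an unknown order. In finite dimension such products converge, by work going back to Pr\'ager~\cite{prager}, Amemiya and Ando~\cite{aa}, and Aharoni and Censor~\cite{ac}. We give a short direct proof, whose induction on the operators already used is close to that of G\"unt\"urk and Thao~\cite{gt}. This general theory gives no rate~\cite{gt}, and in infinite dimension norm convergence can fail~\cite{kp}. Our geometric rates and our results in continuous time use a further property of sifting: the interpolation nodes are extrema of the current iterate.

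Section~\ref{s:sifting} sets up the sifting operator and proves the energy law. Section~\ref{s:sampled} contains the main result, the convergence theorem for sampled signals and images. Section~\ref{s:continuous} treats continuous time, where our answer is partial. Section~\ref{s:examples} gives two explicit examples, on the speed of convergence and on the role of boundary conditions. The longer proofs are collected in Section~\ref{s:proofs}.

\section{Variational envelopes and the sifting operator}\label{s:sifting}

\subsection{Variational envelopes}\label{s:env}
We work in two settings, each with a domain $\Omega$, a space $H$ of real signals and a symmetric bilinear form $\langle\cdot,\cdot\rangle$. We write $\|u\|^2=\langle u,u\rangle$ and call this quantity the {\it energy} of $u$.
\begin{itemize}
\item {\it Sampled setting.} The domain $\Omega$ is a finite connected graph and $H=\R^\Omega$. The form is positive semidefinite, and $\|u\|=0$ if and only if $u$ is constant.
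\item {\it Continuous setting.} Here $\Omega=\T=\R/\mathbb{Z}$, $H=H^2(\T)$ and $\langle u,v\rangle=\int_\T u''v''$.
\end{itemize}
In both cases $H$ modulo constants is a Hilbert space. With $\osc u=\max u-\min u$, there is a constant $C_\Omega$ such that
\begin{equation}\label{e:osc}
\osc u\leq C_\Omega\|u\|\;.
\end{equation}
In the continuous setting $u'$ has a zero, so $\osc u\leq\|u'\|_\infty\leq\|u\|$ and we take $C_\Omega=1$.

For a nonempty set $X\subset\Omega$, let $P_Xh$ be the function of least energy that agrees with $h$ on $X$. Among the functions agreeing with $h$ on $X$, it is the only one orthogonal to all functions vanishing on $X$. Hence $P_X$ is linear, reproduces constants, and satisfies
\begin{equation}\label{e:proj}
\langle P_Xh,h\rangle=\|P_Xh\|^2\;.
\end{equation}
Moreover $\|P_Xh\|=0$ if and only if $h$ is constant on $X$. In the continuous setting $P_Xh$ is a cubic polynomial on each open arc disjoint from $X$. When $X$ is finite, it is the periodic cubic spline interpolant.

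The sampled setting includes the following cases.
\begin{enumerate}[(a)]
\item {\it Periodic signals.} The samples $\Omega\subset\T$, equally spaced or not, form a cycle, and
\[
\|h\|^2=\min\Big\{\int_\T|u''|^2~;~u\in H^2(\T),\ u=h\mbox{ on }\Omega\Big\}\;.
\]
Minimizing in two stages shows that $P_Xh$ consists of the samples of the periodic cubic spline through the points $(x,h(x))$, $x\in X$.
\item {\it Mirror boundary conditions.} The samples $\Omega\subset[0,1]$ include both ends and form a path. The minimum is taken over $u\in H^2(0,1)$ with $u'(0)=u'(1)=0$. The envelopes are then cubic splines for the signal reflected at both ends.
\item {\it Images.} The set $\Omega\subset\T^2$ is a grid of pixels with $4$ or $8$ neighbors each. The energy is the minimum of $\int_{\T^2}|\nabla^2u|^2$ over the interpolants $u\in H^2(\T^2)$. The envelopes are periodic thin--plate splines. Mirror conditions are obtained as in~(b).
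\item {\it Signals on graphs and meshes.} One takes $\langle u,v\rangle=u^T\mathcal{L}^kv$, where $\mathcal{L}$ is the graph Laplacian and $k\geq1$.
\end{enumerate}

\subsection{The sifting operator and its energy law}
To allow for ties, call a connected component of a level set of $h$ a {\it plateau}. It may be a single point. A plateau is {\it maximal} if $h$ does not exceed its value on a neighborhood of it (on a graph: at the adjacent vertices). {\it Minimal} plateaus are defined in the same way.

\begin{definition}
Let $X$ consist of one point from each maximal plateau of $h$, and $Y$ of one point from each minimal plateau. These points are the {\rm nodes} of $h$. The envelopes of $h$ are $U=P_Xh$ and $L=P_Yh$. Their mean is $m=(U+L)/2$, and $Sh=h-m$.
\end{definition}
The choice of a point in a plateau is arbitrary and may change at every step. We write $h_n=S^nh_0$, and $X_n,Y_n,U_n,L_n,m_n$ for the objects attached to $h_n$.

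\begin{definition}
A function $z\in H$ is a {\rm pure mode} of amplitude $a\geq0$ if $z=a$ on every maximal plateau of $z$ and $z=-a$ on every minimal plateau.
\end{definition}
The only pure mode of amplitude $0$ is $z=0$. In one dimension, a nonzero pure mode has the form $a\cos\varphi$ with $\varphi$ monotone. It is thus an Intrinsic Mode Function in the sense of~\cite{huang98}.

For arbitrary nonempty sets $X,Y\subset\Omega$, define
\[
D_{X,Y}(h)=\Big(\frac{\|P_Xh\|^2+\|P_Yh\|^2}{2}\Big)^{1/2},\qquad
V_{X,Y}=\{v\in H~;~v|_X\mbox{ and }v|_Y\mbox{ are constant}\}\;.
\]
Then $D_{X,Y}$ is a seminorm with null space $V_{X,Y}$. When $X,Y$ are the nodes of $h$ we write $D(h)$, and we set $D_n=D(h_n)$.

\begin{proposition}[Energy law]\label{p:energy}
Let $X,Y\subset\Omega$ be nonempty and $h\in H$. Put $U=P_Xh$, $L=P_Yh$ and $m=(U+L)/2$. Then
\begin{equation}\label{e:energy}
\|h-m\|^2=\|h\|^2-\|m\|^2-\tfrac12\|U-L\|^2\;.
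\end{equation}
Moreover $\|m\|\leq D_{X,Y}(h)$, and for every $v\in V_{X,Y}$,
\begin{equation}\label{e:fejer}
\|h-m-v\|^2\leq\|h-v\|^2-D_{X,Y}(h)^2\;.
\end{equation}
\end{proposition}
\begin{proof}
By~(\ref{e:proj}) and the parallelogram identity,
\[
2\langle m,h\rangle=\|U\|^2+\|L\|^2=2\|m\|^2+\tfrac12\|U-L\|^2\;.
\]
Expanding $\|h-m\|^2$ gives~(\ref{e:energy}). The same identity shows that $D_{X,Y}(h)^2=\|m\|^2+\frac14\|U-L\|^2$. This gives the bound on $\|m\|$, and~(\ref{e:fejer}) for $v=0$. Replacing $h$ by $h-v$ changes $U$, $L$ and $m$ only by constants, which gives the general case.
\end{proof}

In particular, if $Sh=h$ then both envelopes are constant. So the fixed points of $S$ are exactly the pure modes, in agreement with~\cite{wang}. The next proposition shows that they attract every signal.

\begin{proposition}\label{p:cluster}
In both settings, the following holds for every $h_0\in H$.
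\begin{enumerate}[(i)]
\item One has $\sum_{n\geq0}D_n^2\leq\|h_0\|^2$, and $\|m_n\|_\infty\leq C_\Omega(D_{n-1}+D_n)$ for $n\geq1$.
\item The sequence $(h_n)$ is relatively compact for uniform convergence, and each of its cluster points is a pure mode.
\end{enumerate}
\end{proposition}
\begin{proof}
See Section~\ref{s:proof:cluster}.
\end{proof}

\section{Convergence for sampled signals and images}\label{s:sampled}
Our main result makes no assumption on the signal.

\begin{theorem}\label{t:sampled}
In the sampled setting, for every $h_0\in\R^\Omega$ the sifting iterates $h_n$ converge to a pure mode $z$.

If $\Omega$ is a path or a cycle and $z\neq0$, then
\[
\|h_n-z\|_\infty\leq C\theta^n\;,
\]
where $C$ may depend on the sequence, and $\theta<1$ depends only on $\Omega$ and on the energy.
\end{theorem}
\begin{proof}
See Section~\ref{s:proof:sampled}.
\end{proof}

We now draw the consequences for stopping rules.

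\begin{corollary}\label{c:stop}
In the sampled setting, let $z$ be the limit of $(h_n)$.
\begin{enumerate}[(i)]
\item For every $\eta>0$, the number of steps at which $\osc U_n>\eta$ or $\osc L_n>\eta$ is at most $2C_\Omega^2\|h_0\|^2/\eta^2$. The number of steps $n\geq1$ at which $\|m_n\|_\infty>\eta$ is at most $4C_\Omega^2\|h_0\|^2/\eta^2$.
\item If $z\neq0$, then for large $n$ all the local maxima of $h_n$ are positive and all its local minima are negative. Moreover
\[
\frac{\|h_{n+1}-h_n\|_\infty}{\|h_n\|_\infty}\to0\qquad\mbox{and}\qquad\max_\Omega\frac{|U_n+L_n|}{|U_n-L_n|}\to0\;.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
By~(\ref{e:osc}), both oscillations are at most $\sqrt2\,C_\Omega D_n$. So (i) follows from Proposition~\ref{p:cluster}(i). The envelopes take the values $\max h_n$ and $\min h_n$ respectively, and their oscillations tend to zero. Hence $U_n\to a$ and $L_n\to-a$, where $a$ is the amplitude of $z$. This gives (ii).
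\end{proof}

In case (a) of Section~\ref{s:env} one can take $C_\Omega=1$. If $h_0$ consists of samples of $f\in H^2(\T)$, then $\|h_0\|\leq\|f''\|_{L^2}$, so the bounds in (i) do not depend on the sampling rate. The last quantity in (ii) is the one monitored by the stopping rule of~\cite{rfg}.

\begin{remark}\label{r:variants}
{\rm Convergence modulo the null space of the energy uses only~(\ref{e:fejer}) and the finiteness of $\Omega$. For natural cubic splines, and for thin--plate splines in the whole plane, this null space consists of the affine functions. In these cases the same proof gives convergence modulo affine functions, provided there are enough nodes to define the envelopes at every step. Section~\ref{s:free} shows that the affine part may fail to converge.}
\end{remark}

\begin{remark}
{\rm Theorem~\ref{t:sampled} concerns the extraction of one mode. We do not know whether its limit can vanish for a nonconstant signal in cases (a)--(c), and we do not claim that the full decomposition has finitely many modes. Boundary rules that do not come from a fixed energy, such as reflecting only a few extrema, are not covered.}
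\end{remark}

\section{Convergence for continuous--time signals}\label{s:continuous}
In continuous time there are infinitely many possible sets of nodes, and the proof of Theorem~\ref{t:sampled} does not apply. We show that convergence to a nonzero mode is geometric unless nodes keep jumping across almost flat arcs. We also show that, as long as the amplitude stays bounded below, such arcs can form only if the initial signal has some additional smoothness. Write $\Delta_\tau h(t)=h(t+\tau)-h(t)$.

\begin{definition}\label{d:B}
For an integer $N\geq2$, let $\mathcal{B}_N$ be the set of $h\in H^2(\T)$ with the following property: for every $\tau\in(0,1/N]$ there is an arc $J$ of length $1/N$ such that
\[
\int_J|\Delta_\tau^4h|\leq N\tau^{5/2}\;.
\]
We set $\mathcal{B}=\bigcup_N\mathcal{B}_N$.
\end{definition}
A pure mode is said to have a {\it flat extremum} if one of its maximal or minimal plateaus is not a single point. The zero function has a flat extremum.

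\begin{theorem}\label{t:cont}
In the continuous setting, let $h_0\in H^2(\T)$.
\begin{enumerate}[(i)]
\item The distance in $\mathcal{C}^1(\T)$ from $h_n$ to the set of pure modes tends to zero, and $\sum_n\|m_n\|_{H^2}^2<\infty$.
\item If some cluster point $z$ of $(h_n)$ has no flat extremum, then $h_n\to z$ geometrically in $H^2(\T)$.
\item If $h_0\notin\mathcal{B}$, then either $\liminf_n\|h_n\|_\infty=0$, or $h_n$ converges geometrically in $H^2(\T)$ to a nonzero pure mode. The set $\mathcal{B}\cap\mathcal{C}^2(\T)$ is meagre in $\mathcal{C}^2(\T)$, so this alternative holds for a generic $\mathcal{C}^2$ signal.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{s:proof:cont}.
\end{proof}

\begin{remark}
{\rm Geometric convergence to a nonzero mode occurs on a nonempty open subset of $\mathcal{C}^2(\T)$, as shown in Remark~\ref{r:basin}. On the other hand, $\mathcal{B}$ contains all $\mathcal{C}^\infty$ signals, and for these only (i) and (ii) apply. We have not proved convergence for every continuous--time signal. By (ii), the only remaining case is a sequence whose cluster points all have a flat extremum.}
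\end{remark}

\section{Two explicit examples}\label{s:examples}

\subsection{How long amplitude modulation survives}
For $N$ equally spaced samples in case (a), interpolation by disjoint bumps gives $\|h_0\|\leq CN^2\|h_0\|_\infty$. By Corollary~\ref{c:stop}, the envelopes are therefore constant up to $\eta\|h_0\|_\infty$ at all but $CN^4/\eta^2$ steps. The power $N^4$ cannot be lowered.

\begin{proposition}\label{p:am}
In case (a), let $N=2K\geq6$, $t_i=i/N$, $0<\varepsilon<1$ and $h_0(t_i)=(-1)^i(1+\varepsilon\cos2\pi t_i)$. Put $c=\cos(\pi/K)$. Then
\[
h_n(t_i)=(-1)^i\left(1+\varepsilon\,\theta_K^{\,n}\cos2\pi t_i\right),\qquad
\theta_K=1-\frac{(1-c)^2(2-c)}{4(1+2c^2)}\;,
\]
and $1-\theta_K\sim\pi^4/(48K^4)$ as $K\to\infty$.
\end{proposition}
\begin{proof}
The maxima are the even samples and the minima are the odd ones. The cubic B--spline takes the values $(1,4,1)/6$ at the integers and $(1,23,23,1)/48$ at the half--integers. Hence the spline interpolating $\cos2\pi t$ on the samples of one parity equals $p\cos2\pi t$ on those of the other, with
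\[
p=\frac{23\cos(\pi/K)+\cos(3\pi/K)}{8(2+\cos(2\pi/K))}=\frac{c(c^2+5)}{2(1+2c^2)}\;.
\]
Now $Sh=(U-L)/2$ at the maxima and $Sh=-(U-L)/2$ at the minima. One step thus multiplies $\varepsilon$ by $(1+p)/2=\theta_K\in(0,1)$ and leaves the nodes unchanged.
\end{proof}

Here the input is a single amplitude--modulated mode, and the limit discards its modulation. By Theorem~\ref{t:sampled} this is the general rule: sifting run to convergence never returns a mode of varying amplitude. In this respect it differs from synchrosqueezing~\cite{dlw,cop}. The example also shows why early stopping helps, since the loss takes about $K^4$ steps.

\subsection{Divergence with free ends}\label{s:free}
Suppose now that the envelopes are the natural cubic splines through the interior extrema only, extended affinely to the ends of the interval. We call this sifting with {\it free ends}.

\begin{proposition}\label{p:cycle}
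There is a nonempty open set of signals on $\{0,\dots,6\}$ for which sifting with free ends does not converge. For these signals $h_{n+2}=h_n\neq h_{n+1}$ for all $n\geq1$, and every iterate has a negative local maximum.
\end{proposition}
\begin{proof}
A natural spline through two points is a straight line. Consider
\[
f=(-14,-11,-12,-11,22,-33,-30),\qquad g=(-4,-3,-6,-7,24,-33,-32)\;,
\]
so that $f-g=2t-10$. The maxima of $f$ are at $t=1,4$ and its minima at $t=2,5$. Its envelopes are $11t-22$ and $2-7t$, with mean $2t-10$. Hence $Sf=g$. The maxima of $g$ are at $t=1,4$ and its minima at $t=3,5$. Its envelopes are $9t-12$ and $32-13t$, with mean $10-2t$. Hence $Sg=f$.

Neither signal has two equal consecutive samples. So if $h_0$ is close to $f$, then $h_1$ is close to $g$ and has its nodes, while $h_2$ is close to $f$ and has its nodes. The difference $h_2-h_0$ is affine, and a sifting step with given nodes annihilates affine functions. Therefore $h_3=h_1$. The maximum at $t=1$ is negative for every iterate.
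\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Proposition~\ref{p:cluster}}\label{s:proof:cluster}
Summing~(\ref{e:fejer}) with $v=0$ gives $\sum D_n^2\leq\|h_0\|^2$ and $\|h_n\|\leq\|h_0\|$.

For any $h$, the plateau through a global maximum point is maximal, so $U$ takes the value $\max h$ at some node. The same holds for $L$ and $\min h$. By~(\ref{e:osc}),
\begin{equation}\label{e:flat}
\|U-\max h\|_\infty\leq C_\Omega\|U\|,\qquad\|L-\min h\|_\infty\leq C_\Omega\|L\|\;.
\end{equation}
In particular,
\begin{equation}\label{e:values}
\begin{array}{l}
h\geq\max h-\sqrt2\,C_\Omega D(h)\quad\mbox{on every maximal plateau,}\\
h\leq\min h+\sqrt2\,C_\Omega D(h)\quad\mbox{on every minimal plateau.}
\end{array}
\end{equation}
Put $c(h)=(\max h+\min h)/2$. Then~(\ref{e:flat}) gives $\|m_n-c(h_n)\|_\infty\leq C_\Omega D_n$. The functional $c$ is $1$--Lipschitz for the uniform norm and vanishes at $h_n-c(h_n)$. Hence
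\begin{equation}\label{e:center}
|c(h_{n+1})|\leq C_\Omega D_n\;.
\end{equation}
The last two estimates give the bound on $\|m_n\|_\infty$, which proves (i).

The sequences $\|h_n\|$ and $c(h_n)$ are bounded, so $(h_n)$ is bounded in $H$. It is therefore relatively compact for uniform convergence, and its cluster points belong to $H$. Let $h_{n_i}\to z$. By~(\ref{e:center}), $\max z=-\min z=:a$. We may assume $a>0$.

Let $J$ be a maximal plateau of $z$. In the continuous setting, $J$ lies in the interior of a closed arc $W$ on which $z\leq z(J)$, with strict inequality at both ends. In the sampled setting, let $W$ consist of $J$ and the adjacent vertices, which we call the ends of $W$. The same inequalities then hold.

For large $i$, the maximum of $h_{n_i}$ over $W$ is not attained at an end. So it is attained on a maximal plateau of $h_{n_i}$. By~(\ref{e:values}), $\max_Wh_{n_i}\to a$, and thus $z(J)=a$. Minimal plateaus are treated in the same way. \hfill$\Box$

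\subsection{Proof of Theorem~\ref{t:sampled}}\label{s:proof:sampled}

\subsubsection{Convergence}
For a nonempty family $\mathcal{F}$ of pairs $(X,Y)$, let $d_{\mathcal{F}}(h)$ be the distance, for the seminorm $\|\cdot\|$, from $h$ to $\bigcap_{(X,Y)\in\mathcal{F}}V_{X,Y}$. The seminorms $d_{\mathcal{F}}$ and $\max_{\mathcal{F}}D_{X,Y}$ have the same null space. The dimension is finite, and so is the number of families. Hence there is $\kappa\geq1$ such that, for all $\mathcal{F}$ and $h$,
\begin{equation}\label{e:equiv}
\max_{(X,Y)\in\mathcal{F}}D_{X,Y}(h)\leq d_{\mathcal{F}}(h)\leq\kappa\max_{(X,Y)\in\mathcal{F}}D_{X,Y}(h)\;.
\end{equation}
The first inequality follows from~(\ref{e:fejer}).

Fix $n$. Let $n=k_1<\dots<k_p$ be the times $k\geq n$ at which the pair $(X_k,Y_k)$ occurs for the first time since $n$. Then $p\leq4^{|\Omega|}$, and we put $k_{p+1}=\infty$. Let $\mathcal{F}_j$ be the family of the first $j$ pairs, and let $d_j=d_{\mathcal{F}_j}(h_n)$.

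Choose $v$ realizing the distance $d_j$. Inequality~(\ref{e:fejer}) applies with this $v$ at every step $k$ with $n\leq k<k_{j+1}$. Therefore $\|h_k-v\|\leq d_j$ for $n\leq k\leq k_{j+1}$, and
\begin{equation}\label{e:block}
\|h_k-h_n\|\leq2d_j\quad(n\leq k\leq k_{j+1}),\qquad\sum_{n\leq k<k_{j+1}}D_k^2\leq d_j^2\;.
\end{equation}
Let $j<p$. The pair $(X,Y)$ that appears at time $k_{j+1}$ satisfies $D_{X,Y}(h_n)\leq D_{k_{j+1}}+2d_j$. The earlier pairs satisfy $D_{X,Y}(h_n)\leq d_j$. By~(\ref{e:equiv}),
\begin{equation}\label{e:rec}
d_1\leq\kappa D_n,\qquad d_{j+1}\leq\kappa\,(2d_j+D_{k_{j+1}})\;.
\end{equation}
Hence $d_p\leq C\sup_{k\geq n}D_k$, with $C$ independent of $n$. Since $D_k\to0$, (\ref{e:block}) shows that $(h_n)$ is a Cauchy sequence modulo constants. Thus $h_n-c(h_n)$ converges, and so does $h_n$ by~(\ref{e:center}). The limit $z$ is a pure mode by Proposition~\ref{p:cluster}.

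\subsubsection{The geometric rate}
Assume that $\Omega$ is a path or a cycle and that $z$ has amplitude $a>0$. We first show that
\begin{equation}\label{e:growth}
D_{k+1}\leq C_0D_k\qquad\mbox{for all large }k\;,
\end{equation}
where $C_0$ depends only on $\Omega$ and on the energy.

The function $z$ takes finitely many values. So by~(\ref{e:values}), for large $k$ the maximal plateaus of $h_k$ lie in $\{z=a\}$ and its minimal plateaus lie in $\{z=-a\}$.

Let $J$ be a maximal plateau of $z$. As in Section~\ref{s:proof:cluster}, it contains a maximal plateau of $h_k$ with value $\max_Jh_k$. It cannot contain two, because $J$ is an interval and a minimal plateau of $h_k$ would lie between them. The values of $h_k$ on $X_k$ are therefore exactly the numbers $\max_Jh_k$, where $J$ runs over the maximal plateaus of $z$. The analogous statement holds for $Y_k$.

Set $\omega_k=\osc_{X_k}h_k+\osc_{Y_k}h_k$. Since $h_{k+1}=h_k-m_k$, this description gives
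\[
\omega_{k+1}\leq\omega_k+2\osc m_k\leq\omega_k+2C_\Omega D_k\;.
\]
For each of the finitely many pairs $(X,Y)$, the seminorms $\osc_X+\osc_Y$ and $D_{X,Y}$ have the same null space. So $\omega_k$ and $D_k$ are uniformly comparable, and~(\ref{e:growth}) follows.

Now take $n$ large. By~(\ref{e:growth}) and~(\ref{e:block}), $D_{k_{j+1}}\leq C_0D_{k_{j+1}-1}\leq C_0d_j$. Then~(\ref{e:rec}) gives $d_p\leq C_1D_n$, with $C_1>1$ depending only on $\Omega$ and on the energy. By~(\ref{e:block}), the tail $R_n=\sum_{k\geq n}D_k^2$ satisfies $R_n\leq C_1^2D_n^2$. Hence
\[
R_{n+1}=R_n-D_n^2\leq(1-C_1^{-2})R_n\;.
\]
Thus $D_n=O(\theta^n)$ with $\theta=(1-C_1^{-2})^{1/2}$. Summing the bounds on $\|m_k\|_\infty$ from Proposition~\ref{p:cluster}(i) over $k\geq n$ completes the proof. \hfill$\Box$

\subsection{Proof of Theorem~\ref{t:cont}}\label{s:proof:cont}

\subsubsection{One step near a pure mode}
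We use the following elementary fact. On an arc joining two distinct maximal plateaus of a continuous function, the minimum is smaller than both end values. So it is attained on a minimal plateau. The same holds with maxima and minima exchanged.

Let $z\in H$ be a pure mode of amplitude $a>0$. By this fact and uniform continuity, $z$ has finitely many extremal plateaus $J_1,\dots,J_{2K}$, and they alternate. We number them cyclically so that $z=(-1)^ja$ on $J_j$. Between two consecutive ones, $z$ is monotone. The set $\{|z|\geq a/2\}$ is thus a union of disjoint closed arcs $I_j\supset J_j$.

Choose smooth functions $\chi_j$ equal to $1$ on $I_j$ and to $0$ on the other arcs $I_i$. Put
\[
B=\sum_j\|\chi_j\|\geq1,\qquad\delta=\frac1{32B^3},\qquad\theta=1-\frac1{16B^2}\;.
\]
We call $h\in H$ {\it $z$--regular} if $\|h-z\|_\infty\leq a/8$ and $D(h)\leq a/8$. For any $h$ with nodes $X,Y$, we set
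\[
\Phi(h)=\min\{\|u\|~;~h-u\in V_{X,Y}\}\;.
\]
This quantity does not depend on $z$. We write $\|\cdot\|_{\mathcal{M}}$ for the total variation of a measure.

\begin{lemma}\label{l:step}
Let $h$ be $z$--regular. Then $h$ has exactly one node $x_j$ in each $I_j$ and no other node. The point $x_j$ maximizes $(-1)^jh$ on $I_j$, and
\begin{equation}\label{e:compare}
D(h)\leq\Phi(h)\leq2BD(h),\qquad\|m''''\|_{\mathcal{M}}\leq BD(h)\;.
\end{equation}
Suppose that $h^+=Sh$ is also $z$--regular, with nodes $x_j^+$. Let $\ell=\max_j|x_j^+-x_j|$, where distances are measured along $I_j$. Then:
\begin{enumerate}[(i)]
\item $\Phi(h^+)\leq3B\,\Phi(h)$;
\item if $\ell\leq\delta$, then $\Phi(h^+)\leq\theta\,\Phi(h)$;
\item if $\ell>\delta$, then $|h'|\leq D(h)$ on an arc of length $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~(\ref{e:values}), on every maximal plateau of $h$ we have $h\geq a-a/8-\sqrt2\,a/8>5a/8$, hence $z>a/2$. So the maximal plateaus lie in the even arcs $I_j$. Likewise the minimal plateaus lie in the odd arcs.

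We have $(-1)^jh\geq7a/8$ on $J_j$ and $(-1)^jh\leq5a/8$ at the ends of $I_j$. So $I_j$ contains an extremal plateau, on which $(-1)^jh$ attains its maximum over $I_j$. Since $I_j$ contains no plateau of the opposite type, this one is unique. For the same reason, $(-1)^jh$ is nondecreasing on $I_j$ before $x_j$ and nonincreasing after $x_j$.

The inequality $D(h)\leq\Phi(h)$ follows from~(\ref{e:fejer}). For the reverse one, let $e_j=\max h$ for even $j$ and $e_j=\min h$ for odd $j$. The function $u=\sum_j(h(x_j)-e_j)\chi_j$ satisfies $h-u\in V_{X,Y}$, and $\|u\|\leq\sqrt2\,BD(h)$ by~(\ref{e:values}).

Next, $U''''=\sum_{j\ \rm even}w_j\delta_{x_j}$ with $w_j=\langle U,\chi_j\rangle$. So $\|U''''\|_{\mathcal{M}}\leq B\|U\|$. The same holds for $L$, and~(\ref{e:compare}) follows.

Now suppose that $h^+$ is $z$--regular. On the arc between $x_j$ and $x_j^+$, one of the functions $h,h^+$ is nondecreasing and the other is nonincreasing. Since $h'-(h^+)'=m'$, we obtain on this arc
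\begin{equation}\label{e:sweep}
|h'|+|(h^+)'|=|m'|\leq\|m\|\leq D(h)\;.
\end{equation}
This proves (iii).

By~(\ref{e:fejer}) and~(\ref{e:compare}), there is $u$ with $h^+-u\in V_{X,Y}$ and
\[
\|u\|\leq\big(\Phi(h)^2-D(h)^2\big)^{1/2}\leq\Big(1-\frac1{8B^2}\Big)\Phi(h)\;.
\]
Put $\varepsilon_j=(h^+-u)(x_j^+)-(h^+-u)(x_j)$. By~(\ref{e:sweep}) and $\|u'\|_\infty\leq\|u\|$, we have $|\varepsilon_j|\leq2\ell\,\Phi(h)$. The function $h^+-u-\sum_j\varepsilon_j\chi_j$ takes the value $(h^+-u)(x_j)$ at $x_j^+$. It is therefore constant on the maxima of $h^+$ and constant on its minima. Hence
\[
\Phi(h^+)\leq\|u\|+2B\ell\,\Phi(h)\leq\Big(1-\frac1{8B^2}+2B\ell\Big)\Phi(h)\;.
\]
Since $\ell\leq1$, this gives (i). By the choice of $\delta$ and $\theta$, it also gives (ii).
\end{proof}

We write $\Phi_n=\Phi(h_n)$ from now on.

\subsubsection{Proof of points (i) and (ii)}
Point (i) follows from Proposition~\ref{p:cluster}, the bound $\|m_n\|\leq D_n$, and the compact embedding of $H^2(\T)$ in $\mathcal{C}^1(\T)$.

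For (ii), let $z$ be a cluster point with no flat extremum, so that $a>0$ and each $J_j$ is a point. If $h$ is $z$--regular and $\|h-z\|_\infty\leq\rho$, then $(-1)^jz(x_j)\geq a-2\rho$. We can thus fix $\rho\in(0,a/8]$ so small that, for all such $h$, each $x_j$ is within $\delta/2$ of $J_j$.

Choose $\varepsilon\in(0,a/8]$ with $\varepsilon+4B\varepsilon/(1-\theta)\leq\rho/2$. Then choose $n\geq1$ such that $\|h_n-z\|_\infty\leq\rho/2$ and $D_k\leq\varepsilon$ for all $k\geq n-1$.

Suppose that $\|h_k-z\|_\infty\leq\rho$ for $n\leq k\leq n'$. These iterates are $z$--regular, and their nodes move by at most $\delta$ at each step. Lemma~\ref{l:step} gives
\begin{equation}\label{e:decay}
D_k\leq\Phi_k\leq2B\varepsilon\,\theta^{k-n}\qquad(n\leq k\leq n')\;.
\end{equation}
By Proposition~\ref{p:cluster}(i),
\[
\|h_{n'+1}-h_n\|_\infty\leq\sum_{k=n}^{n'}(D_{k-1}+D_k)\leq\varepsilon+\frac{4B\varepsilon}{1-\theta}\leq\frac\rho2\;.
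\]
So $\|h_{n'+1}-z\|_\infty\leq\rho$, and by induction~(\ref{e:decay}) holds for all $k\geq n$. The norms $\|m_k\|_{H^2}$ then decay geometrically. Hence $h_k$ converges geometrically in $H^2(\T)$, and its limit is the cluster point $z$. \hfill$\Box$

\begin{remark}\label{r:basin}
{\rm Let $z\in\mathcal{C}^2(\T)$ be a nonzero pure mode whose critical points are nondegenerate, for instance $z(t)=\cos2\pi Kt$. Every $h$ close to $z$ in $\mathcal{C}^2$ has exactly $2K$ nodes, close to those of $z$. Taking $u=\sum_j(h(x_j)-(-1)^ja)\chi_j$ gives $D(h)\leq\Phi(h)\leq B\|h-z\|_\infty$, so $h$ is $z$--regular. Moreover $\|m''\|_\infty\leq\|m''''\|_{\mathcal{M}}\leq BD(h)$. The induction above can therefore be run in $\mathcal{C}^2$, starting at $n=0$. It shows that sifting converges geometrically to a nonzero pure mode on a $\mathcal{C}^2$--neighborhood of $z$.}
\end{remark}

\subsubsection{Proof of point (iii)}
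Assume that $\liminf\|h_n\|_\infty>0$. We show that either $h_n$ converges geometrically, or $h_0\in\mathcal{B}$. In the first case the limit is a nonzero pure mode by Proposition~\ref{p:cluster}.

\medskip\noindent{\bf Step 1: uniform constants.}
The cluster points of $(h_n)$ form a compact set of nonzero pure modes. Cover it by finitely many open balls of the uniform norm, with centers $z_i$ in this set and radii $a_i/16$, where $a_i$ is the amplitude of $z_i$. For large $k$, the iterate $h_k$ lies in one of these balls. Also $D_k\to0$ and $\|m_k\|_\infty\to0$. So there is $n_0$ such that, for each $k\geq n_0$, both $h_k$ and $h_{k+1}$ are $z_i$--regular for some $i$.

Let $B$ and $\theta$ be the largest, and $\delta$ the smallest, of the constants attached to the $z_i$. Call a time $k\geq n_0$ {\it exceptional} if $\Phi_{k+1}>\theta\Phi_k$. By Lemma~\ref{l:step}, at an exceptional time we have $\Phi_{k+1}\leq3B\Phi_k$, and $|h_k'|\leq D_k$ on an arc of length $\delta$.

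If there are finitely many exceptional times, then $D_k$ decays geometrically and we are done. Assume from now on that there are infinitely many. Below, $C$ denotes constants independent of $\eta$ and $\tau$.

\medskip\noindent{\bf Step 2: the correction made before a flat arc appears.}
Let $0<\eta\leq1$. Since $D_k\to0$, there is a first exceptional time $k$ with $D_k\leq\eta$. Let $E$ be the set of earlier exceptional times. For $i\in E$ we have $D_i>\eta$, hence $\Phi_i\leq2BD_i^2/\eta$. Between exceptional times, $\Phi_i$ decreases by the factor $\theta$ at each step. Summing these geometric series and using Proposition~\ref{p:cluster}(i),
\[
\sum_{i=n_0}^{k-1}D_i\leq\frac1{1-\theta}\Big(\Phi_{n_0}+3B\sum_{i\in E}\Phi_i\Big)\leq\frac1{1-\theta}\Big(\Phi_{n_0}+\frac{6B^2\|h_0\|^2}{\eta}\Big)\leq\frac C\eta\;.
\]
Put $\sigma=h_{n_0}-h_k=\sum_{i=n_0}^{k-1}m_i$. By~(\ref{e:compare}),
\begin{equation}\label{e:mass}
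\|\sigma''''\|_{\mathcal{M}}\leq C/\eta,\qquad\mbox{and}\qquad|h_k'|\leq\eta\ \mbox{ on an arc of length }\delta\;.
\end{equation}

\medskip\noindent{\bf Step 3: the first $n_0$ steps.}
The nodes of any $h\in H$ form a nowhere dense set. Indeed, they are zeros of the continuous function $h'$. If they were dense in an arc, then $h$ would be constant there, and the arc would contain at most one node of each type.

Let $Z$ be the closure of the set of all nodes of $h_0,\dots,h_{n_0-1}$. It is nowhere dense, and $h_0-h_{n_0}$ is a cubic polynomial on each arc disjoint from $Z$. Divide $\T$ into finitely many arcs of length at most $\delta/2$, and choose in each a subarc disjoint from $Z$. This gives $\delta'>0$ such that every arc of length $\delta$ contains an arc of length $\delta'$ disjoint from $Z$.

\medskip\noindent{\bf Step 4: smoothness of $h_0$.}
Let $0<\tau\leq\delta'/8$, and apply Step 2 with $\eta=\tau^{3/2}$. By~(\ref{e:mass}) and Step 3, there is an arc of length $\delta'$ on which $|h_k'|\leq\eta$ and $h_0-h_k-\sigma$ is a cubic polynomial. Let $J$ be its first half. On $J$ we have
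\[
\Delta_\tau^4h_0=\Delta_\tau^4h_k+\Delta_\tau^4\sigma\qquad\mbox{and}\qquad|\Delta_\tau^4h_k|\leq8\tau\eta\;.
\]
The function $\Delta_\tau^4\sigma$ is the convolution of $\sigma''''$ with a nonnegative kernel of integral $\tau^4$. Therefore
\[
\int_J|\Delta_\tau^4h_0|\leq8\tau\eta+C\tau^4/\eta\leq C\tau^{5/2}\;.
\]
This holds for every $\tau\leq\delta'/8$, with $|J|=\delta'/2$. Hence $h_0\in\mathcal{B}_N$ for $N$ large enough.

\medskip\noindent{\bf Step 5: $\mathcal{B}$ is meagre.}
The arcs of length $1/N$ form a compact family, so $\mathcal{B}_N\cap\mathcal{C}^2(\T)$ is closed in $\mathcal{C}^2(\T)$. Let $g\in\mathcal{C}^\infty(\T)$. For integers $M\to\infty$, the functions
\[
g_M(t)=g(t)+M^{-9/4}\cos2\pi Mt
\]
tend to $g$ in $\mathcal{C}^2(\T)$. With $\tau=1/(2M)$ we have $\Delta_\tau^4g_M=16M^{-9/4}\cos2\pi Mt+O(M^{-4})$. For large $M$, the integral of $|\Delta_\tau^4g_M|$ over any arc of length $1/N$ is thus at least $M^{-9/4}/N$, which exceeds $N\tau^{5/2}$. So $g_M\notin\mathcal{B}_N$.

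Smooth functions are dense in $\mathcal{C}^2(\T)$. Hence each $\mathcal{B}_N\cap\mathcal{C}^2(\T)$ has empty interior, and their union is meagre. \hfill$\Box$

\end{document}
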